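# Confluence of unlabeled central-firing from a conserved quantity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin, Hopkins, McConville and Postnikov proved that central-firing on the weight lattice of any root system is confluent modulo the Weyl group. We give a short, case-free proof. Let $Z$ be the set of signed half-sums of the positive roots. We show that firing does not change the set of shortest vectors in $W\lambda+Z$. This gives termination, confluence, and a formula for the final state from every initial weight.

## 1. Introduction

Let $\Phi$ be a reduced crystallographic root system in a Euclidean space, not necessarily irreducible. Write $\Phi^+$ for the positive roots, $W$ for the Weyl group and $P$ for the weight lattice. As usual,
$$\alpha^\vee=\frac{2\alpha}{\langle\alpha,\alpha\rangle},\qquad s_\alpha v=v-\langle v,\alpha^\vee\rangle\alpha,\qquad \rho=\frac12\sum_{\beta\in\Phi^+}\beta .$$
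A weight is *dominant* if its inner product with every positive root is nonnegative, and *strictly dominant* if all these inner products are positive.

*Unlabeled central-firing* [GHMP2] is the process on $W$-orbits of weights whose moves are
$$W\lambda\longrightarrow W(\lambda+\alpha)\qquad\text{for }\lambda\in P,\ \alpha\in\Phi^+\text{ with }\langle\lambda,\alpha\rangle=0 .$$
Any representative $\lambda$ of the orbit may be used. An orbit admits no move exactly when its dominant element is strictly dominant. In type A this is chip-firing on a line: two chips at the same site move one step in opposite directions.

The main theorem of [GHMP2] (Theorem 1.2, restated as Corollary 4.8) says that from any initial orbit the process terminates, and that the final orbit does not depend on the choice of moves. We prove it in a sharper form. Put
$$Z=\Big\{\frac12\sum_{\beta\in\Phi^+}\varepsilon_\beta\,\beta\ :\ \varepsilon_\beta\in\{1,-1\}\Big\},$$
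and let $M(\lambda)$ be the set of shortest vectors in the finite set
$$W\lambda+Z=\{w\lambda+z: w\in W,\ z\in Z\}.$$

**Theorem.** *For every $\lambda\in P$, the set $M(\lambda)$ is a single $W$-orbit. Let $x$ be its dominant element. Then every sequence of moves starting at $W\lambda$ is finite, and every maximal one ends at $W(x+\rho)$. In particular, unlabeled central-firing is confluent from every weight.*

### Previous results

In type A, confluence is classical [ALSSTW, BLS]. For arbitrary root systems, the simplest proof I know of is the original one [GHMP2, §§2.3 and 4]. It has five steps:

1. Termination on $P$ is proved with the potential $|2\rho-\lambda|^2$.
2. Moves on orbits are lifted to $P$.
3. Newman's lemma [N] reduces confluence to local confluence.
4. Local confluence is reduced to rank two.
5. The systems $A_1\oplus A_1$, $A_2$, $B_2$ and $G_2$ are checked by hand.

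That argument does not identify the final orbit. The final orbit is found separately in [GHMP2, Proposition 4.10], for weights in the discrete permutohedron of $\rho+\omega$ with $\omega$ zero or minuscule. This uses the permutohedron non-escaping lemma [GHMP1, Lemma 8.2], which rests on a formula for traverse lengths of permutohedra. For type A, a recursive procedure is given in [GHMP2, §6.2]. Later work of Klivans and Liscio treats the labeled process [KL1] and lattices associated with firing processes, including central-firing [KL2].

### What is new

The contribution of this note is the conserved quantity $M$ and the proof it gives. The proof consists of one lemma about $Z$ and two comparisons of lengths. It uses no lifting, local confluence, Newman's lemma, reduction to rank two, or list of root systems. It treats long and short roots alike, and it uses no result of [GHMP1] or [GHMP2]. The same argument determines the final orbit for every root system and every weight.

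The set $Z$ itself is well known. It is the set of weights of the irreducible representation of highest weight $\rho$ [Ko], and the set of score sequences of Coxeter tournaments [KMP]. Its convex hull is used to study interval-firing in [GHMP1, HP]. The lemma below could be deduced from representation theory. We prove it directly, adapting Landau's argument [L] that a tournament player whose score is at least that of another beats that player, either directly or through one intermediary. Minimizing a quadratic form is also a familiar idea in chip-firing on graphs [BS].

## 2. Proof of the theorem

We use three textbook facts [H, §§13.2, 13.3 and 9.4].

* **(F1)** Every $W$-orbit of weights contains exactly one dominant weight.
* **(F2)** We have $\langle\rho,\alpha^\vee\rangle=1$ for each simple root $\alpha$. Hence $\mu-\rho$ is a dominant weight whenever $\mu$ is a strictly dominant weight.
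* **(F3)** Root strings are unbroken: if $\alpha\neq\beta$ are roots with $\langle\beta,\alpha\rangle>0$, then $\beta,\ \beta-\alpha,\ \beta-2\alpha,\ \dots,\ s_\alpha\beta$ are all roots.

(Fact (F3) needs no classification. By Cauchy–Schwarz, $\langle\beta,\alpha^\vee\rangle\langle\alpha,\beta^\vee\rangle<4$, so one of these positive integers is $1$. Thus $\beta-\alpha$ equals $s_\alpha\beta$ or $-s_\beta\alpha$, and is a root. Repeating this gives the first half of the string, and applying $s_\alpha$ gives the second.)

The elements of $Z$ are the vectors $\frac12\sum_{\beta\in S}\beta$, where $S\subset\Phi$ contains exactly one root from each pair $\pm\beta$. Since $W$ permutes these sets $S$, the set $Z$ is $W$-invariant. Therefore $W\lambda+Z=W(\lambda+Z)$.

**Lemma.** *If $z\in Z$, $\alpha\in\Phi$ and $\langle z,\alpha\rangle\ge0$, then $z-\alpha\in Z$.*

*Proof.* Write $z=\frac12\sum_{\beta\in S}\beta$ as above. Replacing a root $\beta\in S$ by $-\beta$ subtracts $\beta$ from $z$. So we are done if $\alpha\in S$. Assume instead that $-\alpha\in S$.

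Some $\beta\in S$ satisfies $\langle\beta,\alpha\rangle>0$ and $s_\alpha\beta\notin S$. Otherwise, in the sum $2\langle z,\alpha\rangle=\sum_{\beta\in S}\langle\beta,\alpha\rangle$, each positive term $\langle\beta,\alpha\rangle$ would cancel against $\langle s_\alpha\beta,\alpha\rangle$. The term $\langle-\alpha,\alpha\rangle$ would be left over, making the sum negative.

The string of roots $\beta,\beta-\alpha,\dots,s_\alpha\beta$ from (F3) starts in $S$ and ends outside $S$. So there is $\gamma\in S$ with $\gamma-\alpha\in\Phi\setminus S$, that is, with $\alpha-\gamma\in S$. The roots $\gamma$ and $\alpha-\gamma$ are distinct because $\Phi$ is reduced. Replacing both by their negatives subtracts $\alpha$ from $z$. ∎

*Proof of the Theorem.*

**Step 1. If $\alpha$ is a root orthogonal to $\lambda$, then $M(\lambda)=M(\lambda+\alpha)$.**

Put $A=W(\lambda+Z)$ and $B=W(\lambda+\alpha+Z)$. It suffices to show that $A\subseteq B$ and that every shortest vector of $B$ lies in $A$. Both sets are $W$-invariant, so we may check these statements up to the action of $W$.

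Consider $\lambda+z$ with $z\in Z$. Since $s_\alpha$ fixes $\lambda$, we may assume $\langle z,\alpha\rangle\ge0$. By the Lemma,
$$\lambda+z=\lambda+\alpha+(z-\alpha)\in B .$$
Thus $A\subseteq B$.

Now let $\lambda+\alpha+z$, with $z\in Z$, be a shortest vector of $B$. Since $\lambda+z\in A\subseteq B$, we have
$$0\ \ge\ |\lambda+\alpha+z|^2-|\lambda+z|^2\ =\ 2\langle z,\alpha\rangle+|\alpha|^2 .$$
Hence $\langle z,-\alpha\rangle>0$, and the Lemma gives $z+\alpha\in Z$. So $\lambda+\alpha+z\in A$.

**Step 2. If $\mu$ is a strictly dominant weight, then $M(\mu)=W(\mu-\rho)$.**

The elements of $\mu+Z$ are the vectors $\mu-\rho+\sigma$, where $\sigma$ is a possibly empty sum of distinct positive roots. By (F2), $\langle\mu-\rho,\sigma\rangle\ge0$, so
$$|\mu-\rho+\sigma|^2\ \ge\ |\mu-\rho|^2+|\sigma|^2 .$$
Thus $\mu-\rho$ is the unique shortest vector of $\mu+Z$, which proves the claim.

**Step 3. Conclusion.**

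Fix $y\in M(\lambda)$. If $W\nu$ is reachable from $W\lambda$, then $y\in W\nu+Z$ by Step 1, so $W\nu$ meets the finite set $y-Z$. Hence only finitely many orbits are reachable. No orbit occurs twice in a sequence of moves, because each move increases the norm: $|\nu+\alpha|^2=|\nu|^2+|\alpha|^2$ when $\nu\perp\alpha$. So every sequence of moves is finite.

A maximal sequence ends at $W\mu$ for some strictly dominant $\mu$. Steps 1 and 2 give
$$M(\lambda)=M(\mu)=W(\mu-\rho).$$
So $M(\lambda)$ is a single orbit. By (F1) and (F2), its unique dominant element is $x=\mu-\rho$. Therefore $\mu=x+\rho$, whichever sequence was chosen. ∎

## 3. Examples and a consequence

Nothing in this section is needed for the Theorem.

**Four chips at the origin.** In type $A_3$, the set $Z$ consists of the score vectors of four-player tournaments, where a win counts $\frac12$ and a loss $-\frac12$. Its shortest vectors are the permutations of $x=(\frac12,\frac12,-\frac12,-\frac12)$. Since $\rho=(\frac32,\frac12,-\frac12,-\frac32)$, the chips end at $x+\rho=(2,1,-1,-2)$.

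**Type $B_2$.** Here $\rho=(\frac32,\frac12)$, and $Z$ consists of the twelve points $(\pm\frac12,\pm\frac12)$, $(\pm\frac32,\pm\frac12)$ and $(\pm\frac12,\pm\frac32)$. Starting from $0$, we get $x=(\frac12,\frac12)$ and $x+\rho=(2,1)$. One firing sequence is
$$(0,0)\to(1,0)\to(1,1)\to(2,0)\to(2,1).$$
One can also move from $(0,0)$ directly to $(1,1)$, so maximal sequences can have different lengths.

The Lemma also gives an order-theoretic description of the final state. Write $\lambda\le\nu$ if $\nu-\lambda$ is a nonnegative integer combination of simple roots.

**Corollary.** *Let $\lambda$ be a dominant weight, and let $\mu=x+\rho$ be as in the Theorem. Then $\mu$ is the least strictly dominant weight that is $\ge\lambda$.*

*Proof.* A set $X\subseteq P$ is *saturated* if, for all $y\in X$ and $\alpha\in\Phi$, it contains the whole $\alpha$-string from $y$ to $s_\alpha y$. Equivalently, $X$ is $W$-invariant, and $y-\alpha\in X$ whenever $y\in X$ and $\langle y,\alpha\rangle>0$. We use the following standard fact [H, §§13.4 and 21.3]. For each dominant weight $\nu$ there is exactly one saturated set $\Pi(\nu)$ with greatest element $\nu$, and it contains every dominant weight $\le\nu$.

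If $y\perp\alpha$, then $y$ lies on the string from $y+\alpha$ to $s_\alpha(y+\alpha)=y-\alpha$. So saturated sets are closed under undoing a move. Hence $\lambda\in\Pi(\mu)$, and $\lambda\le\mu$.

Now let $\nu\ge\lambda$ be strictly dominant, and put $X=\Pi(\nu-\rho)+Z$. This set is $W$-invariant and has greatest element $\nu$. Consider $y=p+z$ with $p\in\Pi(\nu-\rho)$ and $z\in Z$, and let $\alpha$ be a root.

If $\langle y,\alpha\rangle>0$, then $\langle p,\alpha\rangle>0$ or $\langle z,\alpha\rangle>0$. So $y-\alpha\in X$, by saturation of $\Pi(\nu-\rho)$ or by the Lemma. Thus $X$ is saturated. It follows that $X=\Pi(\nu)$, and so $\lambda\in X$.

If $\langle y,\alpha\rangle=0$, then one of $y\pm\alpha$ lies in $X$, because one of $z\pm\alpha$ lies in $Z$. Applying $s_\alpha$ shows that both do. Thus $X$ is closed under moves. Hence $\mu\in X$, and $\mu\le\nu$. ∎

For example, let $\omega$ be zero or minuscule, so that it is minimal among dominant weights. If $\lambda$ is dominant and $\lambda\le\rho+\omega$, the Corollary gives $x\le\omega$, and hence $x=\omega$. This recovers [GHMP2, Proposition 4.10] without the non-escaping lemma.
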